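# A Rigorous Construction of Quantum Stripe Glasses

Claude

*Autonomous unpublished manuscript*

## Abstract

We prove that a quantized Brazovskii model without disorder has glassy states at zero temperature. The model is defined on hypercubic lattices of large but finite dimension $d$, with $k$ equivalent sites per cell. No replicas, local approximation or $1/N$ expansion are used. For strong segregation and a small quantum parameter $c$, exponentially many states stay frozen under the exact dynamics for a time $\exp(e^{ad^{1/3}}/c)$, whatever the volume. For even $k\ge8$ and a soft shell near the band center, the configurational entropy per cell stays above a positive constant as $d$ grows. At the band center these states form a mixed state whose effective temperature is of the order of the interaction.

## I. Introduction

A liquid vitrifies when two things happen together: it acquires exponentially many amorphous configurations, and passage between them becomes too slow to observe. Competing interactions may produce both without impurities. Schmalian and Wolynes [1] proposed this mechanism for stripes in doped Mott insulators, whose soft modes fill a shell in momentum space as in the Brazovskii model [2]. Does such a glass survive tunneling at $T=0$?

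Westfahl, Schmalian and Wolynes [3] concluded that it does. They found a mixed state with extensive configurational entropy and a nonzero effective temperature. Their numerical solution rests on a replica ansatz, a local self energy, a truncated $1/N$ expansion and a marginality condition. Barriers are infinite by construction in such a theory, so it yields no lifetime. For the classical problem the truncation was later removed [4], while simulations raised doubts about the glass itself [5]. In infinite dimensions, replica and cavity calculations give classical glass transitions for closely related interactions [6,7].

Controlled results on quantum glassiness concern other systems. Chamon's clean model [8] uses multispin interactions and has no extensive ground state entropy. Error correcting codes provide exponentially many deep valleys, but on expander graphs [9,10]. Yin, Surace and Lucas [11] and Yin and Lucas [12] bound the lifetime of a given metastable state of a spin system, and Ref. [11] finds exponentially many such states in helical chains and in the Ising model. We know of no proof that a translation invariant pair interaction of finite range can keep a fixed entropy density while its critical droplet grows without bound. This combination is what the mean field picture of a glass asserts.

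In this paper we prove it for a lattice version of the action of Ref. [3], at large coordination number. We count the states with the geometry of numbers, show that their critical droplets are exponentially large in $d^{1/3}$, and bound tunneling uniformly in the volume. The result concerns existence, number, energy and lifetime. It does not cover the three dimensional continuum or the order of the melting transition.

Section II defines the model and states the result. Section III counts the states, and Section IV treats their dynamics. Section V discusses the mixed state and two extensions, and Section VI concludes. The droplet inequality is proved in the appendix.

## II. The model

Take $N=L^d$ cells $x\in(\mathbb Z/L\mathbb Z)^d$, each with $k$ sites. Join every site to all $2dk$ sites of the adjacent cells. All sites are equivalent, and $k=1$ is the ordinary hypercubic lattice. With $\nabla^2$ the Laplacian of this graph, the action of the one-component field is

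$$
\mathcal S=\frac12\sum_i\int d\tau\Big[\frac{(\partial_\tau\varphi_i)^2}{c_0^2}+r_0\varphi_i^2+\frac{u_0}{2}\varphi_i^4+\kappa\big((\nabla^2+q_0^2)\varphi\big)_i^2\Big].\tag{1}
$$

Put $q_0^2=2dk-\lambda k\sqrt{2d}$ with $|\lambda|\le\frac12$. Let $\rho_x$ be the sum of the $k$ fields in cell $x$, $A$ the adjacency matrix of the cells, and $X=A/\sqrt{2d}$. Then

$$
\|(\nabla^2+q_0^2)\varphi\|^2=2dk\big[\langle\rho,J\rho\rangle+\lambda^2k\|\varphi\|^2\big],\qquad J=X^2-2\lambda X .
$$

The last term in the bracket only shifts $r_0$. The soft shell is $X(q)=\lambda$, where $X(q)=\sqrt{2/d}\sum_i\cos q_i$. For sufficiently negative $r_0$, rescaling the field and the energy gives

$$
H=\sum_i\Big[\frac{c^2}{2}p_i^2+u\big(\varphi_i^2-\tfrac14\big)^2\Big]+\frac12\langle\rho,J\rho\rangle .\tag{2}
$$

Large $u$ means strong segregation. We restrict the fields to $|\varphi_i|\le1$ by Dirichlet walls, which makes the interaction bounded. For $d\ge2$,

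$$
J\ge-\tfrac14,\qquad \sum_y|J_{xy}|\le3d .
$$

Two cells are *linked* if their distance is at most two, which is the range of $J$. Each cell is linked to at most $D=2d^2+2d$ others. Connectedness always refers to links.

At the minima of the local potential, $\rho_x$ takes values in $\mathcal W=\{-k/2,-k/2+1,\dots,k/2\}$. We call a pattern $n\in\mathcal W^N$ *stable* if

$$
|(Jn)_x|\le\tfrac12-\eta\quad\text{for all }x.\tag{3}
$$

Patterns record only the cell sums, so permutations inside a cell add nothing to the entropy counted below.

**Theorem.** Fix $k\ge1$, $|\lambda|\le\frac12$ and $0<\eta\le\frac14$. There are constants $a,C>0$ such that the following holds for all sufficiently large $d$, all $L\ge L_0(d)$, and

$$
u\ge Cd^2,\qquad c\sqrt u\le\frac1{Cd^2}.\tag{4}
$$

**(A) Lifetime.** To each stable pattern belongs a state $\psi_n$. Under evolution with $H$, the expectation of any one-cell observable of norm one changes by at most $1/t_*$ during

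$$
0\le t\le t_*=\exp\big(e^{ad^{1/3}}/c\big).\tag{5}
$$

Throughout this interval, for every $x$, the probability that $|\rho_x-n_x|\ge1/d$ is at most $e^{-3d}$.

**(B) Number.** For even $k$ there are at least $e^{sN}$ stable patterns, for any $s<s_k+\ln(1-2\eta)$ fixed independently of $d$. Here

$$
s_k=\gamma-2\lambda^2-\sqrt{\frac{\pi}{k+2}},\tag{6}
$$

and $\gamma=0.577\ldots$ is Euler's constant. For $k=1$, even $d$ and $L$ divisible by 8, the same holds with $s=8^{-d}\ln2$.

**(C) Mixed state.** If the $\psi_n$ are mixed with any weights $p_n$, the von Neumann entropy equals the Shannon entropy of $p$ up to $N\,o(8^{-d})$. To the same accuracy, all of this information can be read from the field $\rho$ at any time $t\le t_*$.

**(D) Effective temperature.** Let $\lambda=0$, let $k$ be even, and take $s>0$ as in (B). There is $\epsilon_*>0$, independent of $d,L,u,c$, such that every such mixture with entropy at least $sN/2$ lies at least $\epsilon_*N$ above the ground state. For $p_n\propto e^{-E_n/T_{\rm eff}}$, with $E_n=\langle\psi_n|H|\psi_n\rangle$, the entropy exceeds $sN/2$ if $T_{\rm eff}\ge k/s$. It is below $sN/2$ if $T_{\rm eff}\le\epsilon_*/[2\ln(k+1)]$.

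At $\lambda=0$, Eq. (6) is positive for $k\ge8$. For large $k$ it is positive in the whole window $|\lambda|\le\frac12$.

The content of (A) is collective. At large $u$ every assignment of wells gives a classical local minimum, as in any network of weakly coupled bistable units [13]. That fact provides only the single-site tunneling action $\sqrt{2u}/(6c)$, which is $O(d/c)$ for $u=Cd^2$. The exponent in Eq. (5) is larger by a factor that grows exponentially in $d^{1/3}$.

## III. The lattice point approach

We first explain why condition (3) creates deep valleys. Although $J$ has soft modes, an integer valued droplet cannot make use of them unless it is very large. Put

$$
\nu=\Big(\frac{\eta d}{50k^2}\Big)^{1/3},\qquad b=\lfloor2^\nu\rfloor,\qquad L>2b+4 .
$$

The appendix proves the following for large $d$. If $w$ is integer valued, $|w_x|\le k$, and its support $F$ is connected with $|F|\le b$, then

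$$
\langle w,Jw\rangle\ge(1-\eta)\|w\|^2 .\tag{7}
$$

For integers, $|F|\le\sum|w_x|\le\|w\|^2$. Adding such a droplet to a stable pattern therefore costs

$$
\langle w,Jn\rangle+\tfrac12\langle w,Jw\rangle\ge\tfrac{\eta}{2}|F| .\tag{8}
$$

The costs of unlinked droplets add. If cells are changed one at a time, the energy must thus rise by at least $\eta b/2$ before a droplet of more than $b$ cells appears.

To count stable patterns for even $k$, set $h=\frac12-\eta$ and consider the symmetric convex body

$$
\mathcal K=\{y\in\mathbb R^N:\ |y_x|<k/2+1,\ |(Jy)_x|<h\ \text{ for all }x\}.
$$

Its integer points are stable patterns. We use two classical tools.

The first is Blichfeldt's averaging argument [14]. The number of integer points in a translate of $\frac12\mathcal K$, averaged over translations, is $2^{-N}\mathrm{Vol}\,\mathcal K$. Some translate contains at least this many. Subtracting one of these points from all of them gives as many integer points of $\mathcal K$.

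The second is Vaaler's theorem [15]: the section of a centered unit cube by any linear subspace has volume at least one. The map $y\mapsto\big(y/(k+2),\,Jy/2h\big)$ takes $\mathcal K$ onto an $N$-dimensional section of the unit cube in $\mathbb R^{2N}$. Dividing by its Jacobian and by $2^N$, we find

$$
\mathcal N_{\rm stable}\ge\prod_q\frac{h}{\sqrt{J(q)^2+\alpha^2}},\qquad\alpha=\frac{2h}{k+2}.\tag{9}
$$

As $d\to\infty$, the distribution of $X(q)$ over the Brillouin zone tends to a standard Gaussian, uniformly in $L$. Its second moment equals one, and the logarithm of each factor in Eq. (9) is continuous with logarithmic growth. Hence $N^{-1}$ times the logarithm of the product tends to

$$
\ln h-\overline{\ln|X|}-\overline{\ln|X-2\lambda|}-\tfrac12\overline{\ln(1+\alpha^2/J^2)},\tag{10}
$$

where the bar is the Gaussian average.

The variable $(X-\mu)^2$ is a mixture of $\chi^2_{1+2j}$ variables, with $j$ Poisson distributed of mean $\mu^2/2$. The digamma recursion shows that the mean of $\ln\chi^2_{1+2j}$ is at most $-\gamma-\ln2+2j$. Therefore

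$$
\overline{\ln|X-\mu|}\le-\tfrac12(\gamma+\ln2)+\tfrac12\mu^2 .
$$

In the last term of Eq. (10) we bound the Gaussian density by its maximum and use $J=y^2-\lambda^2$ with $y=X-\lambda$:

$$
\tfrac12\overline{\ln(1+\alpha^2/J^2)}\le\int\frac{dy}{\sqrt{2\pi}}\ln\Big|\frac{y^2-\lambda^2+i\alpha}{y^2-\lambda^2}\Big|
=\sqrt{2\pi}\,\mathrm{Re}\sqrt{i\alpha-\lambda^2}\le\sqrt{\pi\alpha}.
$$

Since $\alpha\le1/(k+2)$, expression (10) is at least $s_k+\ln(1-2\eta)$. This proves (B) for even $k$. The resulting entropy is independent of the droplet size $b$.

For $k=1$ the patterns are half integers and this argument does not apply. We use an explicit construction instead. The stripe pattern $n^0_x=\frac12(-1)^{x_2+x_4+\dots+x_d}$ obeys $An^0=0$.

On $\mathbb Z^2$ let $g=1$ at $(\pm1,0)$, $g=-1$ at $(0,\pm1)$, and $g=0$ elsewhere. Direct evaluation shows that $Ag$ and $A^2g-g$ are bounded by one and vanish on the support of $g$. Define

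$$
w=g(x_1,x_2)\,g(x_3,x_4)\cdots g(x_{d-1},x_d).
$$

Then $w=2n^0$ on its support. Applying $A$ to the factors gives $A^2w=\frac d2w$ plus terms in which one or two factors have left the support of $g$. These terms have disjoint supports, as do the terms of $Aw$. Hence

$$
Jw=\tfrac14w+\mathcal R,\qquad|\mathcal R_x|\le\frac1d+\frac1{\sqrt{2d}},
$$

where $\mathcal R$ vanishes on the support of $w$ and outside the box $|x_i|\le3$.

Subtract from $n^0$ any collection of translates of $w$ by vectors in $(8\mathbb Z)^d$. Their fields do not overlap, so the result satisfies $|Jn|\le\frac14$ for large $d$. This gives $2^{N/8^d}$ stable patterns and completes (B). The example also shows that Eq. (7) fails for droplets of $2^d$ cells.

## IV. Dynamics at zero temperature

Fix a stable pattern $n$. Write $\rho_x=n_x+w_x+\xi_x$, where $n_x+w_x$ is the element of $\mathcal W$ nearest to $\rho_x$. Then $|w_x|\le k$ and $|\xi_x|\le k/2$. Since $(\varphi^2-\frac14)^2\ge\frac14(|\varphi|-\frac12)^2$, the quartic energy of a cell obeys

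$$
V_x\ge\frac{u}{4k}\,\xi_x^2 .\tag{11}
$$

Call a cell *flipped* if $w_x\ne0$. Let $U_x=1$ if $x$ belongs to a connected cluster of more than $b$ flipped cells, and $U_x=0$ otherwise. This function depends only on cells within distance $2b$ of $x$. We define $\psi_n$ as a normalized ground state of

$$
\tilde H=H+k^2\sum_xU_x ,
$$

and call its energy $\tilde E$. Comparison with an auxiliary Hamiltonian is a familiar device in the theory of metastability [11,12]. Here $\tilde H$ only prepares the state, which then evolves with $H$.

Once the penalty is added, Eq. (8) holds for clusters of every size. Indeed, a large cluster gains at most $k/2+k^2/8$ per cell and pays $k^2$.

We will show that $U_x\psi_n$ is extremely small. The method is an Agmon type estimate [16], made local so that the volume does not enter. Set

$$
r=\frac{\eta}{144kd},\qquad M=\Big\lfloor\frac{r\sqrt\eta}{20\sqrt k\,d\,c}\Big\rfloor .
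$$

For large enough $C$, Eq. (4) implies

$$
u\ge10^5k^3d^2/\eta,\qquad c\sqrt u\le\eta/(100k),\qquad M\ge4d .
$$

**Labels.** Let $\theta(y)$ equal $0$ for $y\le r$, equal $M$ for $y\ge2r$, and be linear in between. For $j=0,\dots,M$ put $\chi_j=\cos[\pi(\theta-j)/2]$ when $|\theta-j|\le1$, and $\chi_j=0$ otherwise. Then

$$
\sum_j\chi_j^2=1,\qquad(\chi_j')^2\le\Big(\frac{\pi M}{2r}\Big)^2\sum_{|l-j|\le1}\chi_l^2 .\tag{12}
$$

Draw $\varphi$ from $|\psi_n|^2$. Given $\varphi$, assign to each cell independently the label $\omega_x=j$ with probability $\chi_j^2(|\rho_x-n_x|)$. A nonzero label implies $|\rho_x-n_x|\ge r$, and a zero label implies $|\rho_x-n_x|\le2r$. Every flipped cell has label $M$.

For an array of labels $\sigma$, let $K$ be its support, $\partial K$ the cells outside $K$ linked to $K$, and $|\sigma|=\sum_x\sigma_x$. Define

$$
f_\sigma=\prod_{x\in K\cup\partial K}\chi_{\sigma_x}(|\rho_x-n_x|),\qquad P(\sigma)=\|f_\sigma\psi_n\|^2 .
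$$

Thus $P(\sigma)$ is the probability that $\omega=\sigma$ on $K\cup\partial K$, and $P(0)=1$.

**Energy of a labeled region.** We claim that $\Phi=f_\sigma\psi_n$ satisfies

$$
\langle\Phi|\tilde H-\tilde E|\Phi\rangle\ge\tfrac\eta4|K|\,\|\Phi\|^2 .\tag{13}
$$

Take a configuration in the support of $f_\sigma$. Compare it with a reference configuration in which the fields in $K$ are moved to minima realizing $n$. Let $\rho^0$ denote the reference cell sums, and restrict $w$ and $\xi$ to $K$. The interaction energies differ by

$$
\langle w,Jn\rangle+\tfrac12\langle w,Jw\rangle
+\langle\xi,Jn+Jw+\tfrac12J\xi\rangle+\langle w+\xi,J(\rho^0-n)\rangle .
$$

No cell of $\partial K$ is flipped, so the flipped cells in $K$ form complete clusters. The contributions are bounded as follows.

- The first two terms, together with the penalty, give at least $\eta/2$ per flipped cell.
- The third term is at least $-5kd\sum|\xi_x|$. Combined with half of the quartic energy (11), it gives at least $-50k^3d^2/u\ge-\eta/2000$ per cell.
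- On $K$ we have $|J(\rho^0-n)|\le6rd$. The fourth term is therefore at least $-9kdr=-\eta/16$ per cell.
- In an unflipped cell of $K$ we have $|\xi_x|\ge r$. The other half of (11) then gives at least $ur^2/(8k)\ge\eta/2$.

The potential energy thus exceeds that of the reference configuration by at least $0.43\,\eta|K|$.

Now trace out the fields in $K$ from $\Phi$. Replace each by a cosine wave packet of half width $\delta=(c/\sqrt u)^{1/2}$ around its reference minimum. Kinetic and quartic energies of the packets total at most $4kc\sqrt u\le0.04\,\eta$ per cell. Since $k\delta\le r$, the packets flip no cell and add at most $r\le\eta/144$ per cell to the interaction energy.

The kinetic energy outside $K$ is unchanged, and the discarded kinetic energy is nonnegative. The replacement therefore lowers the energy by at least $0.38\,\eta|K|\,\|\Phi\|^2$. The new state has energy at least $\tilde E\|\Phi\|^2$, which proves Eq. (13).

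**Probability of a large droplet.** Because $\psi_n$ is an eigenfunction, integration by parts gives

$$
\langle\Phi|\tilde H-\tilde E|\Phi\rangle=\frac{c^2}2\int|\nabla f_\sigma|^2|\psi_n|^2 .
$$

With Eqs. (12) and (13) this yields

$$
|K|\,P(\sigma)\le\varepsilon\sum_{x\in K\cup\partial K}P_x(\sigma),\qquad
\varepsilon=\frac{\pi^2kc^2M^2}{2\eta r^2}\le\frac{\pi^2}{800d^2}.\tag{14}
$$

Here $P_x(\sigma)$ is the probability that $|\omega_x-\sigma_x|\le1$ while $\omega=\sigma$ on the rest of $K\cup\partial K$.

Put $z=1/(16D)$. A cell lies in at most $(eD)^{j-1}$ connected sets of $j$ cells [17]. Summing over arrays $\sigma'$ whose support is connected and contains $x$, we obtain

$$
\sum_{\sigma'}(ez)^{|\sigma'|}\le\sum_{j\ge1}(eD)^{j-1}\Big(\frac{ez}{1-ez}\Big)^j\le1 .\tag{15}
$$

Let $Q=\max_\sigma P(\sigma)z^{-|\sigma|}$, and suppose that a nonzero $\sigma$ attains the maximum.

For $x\in K$, the three possible values of $\omega_x$ give

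$$
P_x(\sigma)\le Qz^{|\sigma|}(z^{-1}+1+z).
$$

For $x\in\partial K$, the case $\omega_x=0$ contributes $P(\sigma)$. If $\omega_x=1$, let $\sigma'$ be the restriction of $\omega$ to the component of $x$ in $\operatorname{supp}\omega\setminus K$. This case contributes at most $\sum_{\sigma'}P(\sigma+\sigma')\le Qz^{|\sigma|}$, by Eq. (15).

Since $|\partial K|\le D|K|$, Eq. (14) gives

$$
1\le\varepsilon(18D+2)\le76d^2\varepsilon<1 ,
$$

a contradiction. The maximum is therefore attained at $\sigma=0$, and $P(\sigma)\le z^{|\sigma|}$ for all $\sigma$.

If $U_x=1$, the component of $x$ in the support of $\omega$ has total label at least $Mb$. If $|\rho_x-n_x|\ge2r$, it has total label at least $M$. Equation (15) now gives, for every volume,

$$
\|U_x\psi_n\|^2\le e^{-Mb},\qquad\mathrm{Prob}\big(|\rho_x-n_x|\ge2r\big)\le e^{-M}.\tag{16}
$$

**Time evolution.** Let $O$ act on cell $x$, with $\|O\|\le1$, and put $O(t)=e^{iHt}Oe^{-iHt}$. Since $\tilde H\psi_n=\tilde E\psi_n$,

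$$
\frac{d}{dt}\langle O(t)\rangle=-ik^2\sum_y\big\langle[U_y,O(t)]\big\rangle .\tag{17}
$$

By Eq. (16), each expectation on the right is at most $2e^{-Mb/2}$ in modulus.

For distant $y$ we use the Lieb-Robinson bound for unbounded on-site terms and bounded interactions. Let $C_B(Z,t)$ be the supremum of $\|[O'(t),B]\|$ over observables $O'$ of norm one supported in $Z$. The proof of Theorem 2.1 in Ref. [18] gives

$$
C_B(Z,t)\le C_B(Z,0)+2\sum_{Z'}\|h_{Z'}\|\int_0^tC_B(Z',t')\,dt',
$$

where the sum runs over interaction terms $h_{Z'}$ that cross the boundary of $Z$.

For $|Z|\le2$ their norms sum to at most $6k^2d$. If $y$ is at distance $\ell$ from $x$, at least $\ell/2-b$ iterations are needed to reach the support of $U_y$. Thus

$$
\|[U_y,O(t)]\|\le2\sum_{j\ge\ell/2-b}\frac{(12k^2dt)^j}{j!}\le2e^{vt+b-\ell/2},\qquad v=33k^2d .
$$

For $\ell>R=4vt+6Mb$ this is at most $2e^{-Mb/2}e^{-\ell/4}$. There are at most $(2R+1)^d$ cells with $\ell\le R$, and $\sum_ye^{-\ell/4}\le9^d$. Hence

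$$
|\langle O(t)\rangle-\langle O\rangle|\le4k^2\,t\,(2R+1)^de^{-Mb/2}.
$$

Let $t_1=e^{Mb/(8d)}$. For large $d$ and $t\le t_1$ we have $2R+1\le t_1^2$ and $4k^2\le t_1$. The right side is then at most $t_1^{2-2d}\le1/t_1$.

Finally, $M$ is at least a constant times $1/(d^2c)$, and $b\ge2^{\nu-1}$. So $t_1\ge t_*$ for large $d$ if we choose

$$
a=\tfrac12\ln2\,\big(\eta/50k^2\big)^{1/3}.
$$

Taking for $O$ the projector on $|\rho_x-n_x|\ge1/d$, and using Eq. (16) with $M\ge4d$, completes the proof of (A).

## V. Aspects beyond a single valley

We now consider the mixture $\sum_np_n|\psi_n\rangle\langle\psi_n|$. Its entropy is at most the Shannon entropy $S(p)$.

For the opposite bound, measure all $\rho_x$ at a time $t\le t_*$ and round them to $\mathcal W$. By (A), each result differs from $n_x$ with probability at most $e^{-3d}$. Fano's inequality [19], applied cell by cell, shows that the outcome carries information at least

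$$
S(p)-Ne^{-3d}(3d+1+\ln k)
$$

about $n$. By Holevo's bound [20], the von Neumann entropy is at least this information. Since $e^3>8$, this proves (C).

For (D), let $\lambda=0$ and $\epsilon(n)=\|Xn\|^2/(2N)$. Placing the wave packets of Section IV in every cell bounds $\tilde E$, and hence $E_n$, from above. Positivity of $J$ gives

$$
\tfrac12\langle\rho,J\rho\rangle\ge N\epsilon(n)-\tfrac12\sum_x|\rho_x-n_x| ,
$$

which with Eq. (16) bounds $E_n$ from below. Together,

$$
E_n/N=\epsilon(n)+O(1/d),\qquad0\le\epsilon(n)\le k/8 .\tag{18}
$$

The pattern $n=0$ is stable and $H\ge0$, so the ground state energy is $O(N/d)$.

Next we show that a large entropy forces a positive mean $\bar\epsilon$ of $\epsilon(n)$. Add independent Gaussian noise of variance $\zeta$ to each $n_x$. By Fano's inequality, the entropy of $n$ given the noisy pattern is at most $N\beta(\zeta)$, where $\beta(\zeta)\to0$ as $\zeta\to0$.

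The Gaussian maximum entropy bound and Hadamard's inequality [19] limit the information in the noisy pattern to $\frac12\sum_q\ln[1+G(q)/\zeta]$. Here $G$ is the averaged structure factor, with

$$
\sum_qG(q)\le k^2N/4,\qquad\sum_qX(q)^2G(q)=2N\bar\epsilon .
$$

For fixed $\mu>0$ and large $d$, the modes with $|X(q)|<\mu$ form a fraction at most $\mu$. Use concavity on these modes, and $\ln(1+y)\le y$ on the others:

$$
\frac{S(p)}N\le\beta(\zeta)+\frac\mu2\ln\Big(1+\frac{k^2}{4\mu\zeta}\Big)+\frac{\bar\epsilon}{\mu^2\zeta}.
$$

Choose $\zeta$ and then $\mu$ so that each of the first two terms is at most $s/8$. Then $S(p)\ge sN/2$ requires $\bar\epsilon\ge s\mu^2\zeta/4$. With Eq. (18), the first claim of (D) follows for $\epsilon_*=s\mu^2\zeta/8$.

Boltzmann weights satisfy

$$
S(p)\ge sN-\frac{E_{\max}-E_{\min}}{T_{\rm eff}},\qquad
\sum_np_nE_n\le E_{\min}+NT_{\rm eff}\ln(k+1).
$$

The first inequality, with Eq. (18) and (C), gives the claim for $T_{\rm eff}\ge k/s$. The second puts the energy below the threshold just found when $T_{\rm eff}\le\epsilon_*/[2\ln(k+1)]$. This proves (D). The energy scale of the glass thus remains of order one however small $c$ is.

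Two extensions follow from the same proof.

First, the freezing does not depend on isolating the field. Attach to each cell a reservoir of arbitrary finite dimension and arbitrary Hamiltonian. Couple it through the fields of that cell, with norm at most $\eta/20$. The replacement in Section IV changes the coupling energy by at most $\eta/10$ per cell, which the margin in Eq. (13) absorbs. The coupling commutes with $f_\sigma$ and is an on-site term in the Lieb-Robinson bound. Hence (A) holds for the joint ground state of $\tilde H$ and the reservoirs.

Second, the large parameter is the coordination number and need not be the dimension of space. Put the cells on a three dimensional torus. Define adjacency by $d$ distinct vectors $B^je_i$ and their negatives, where

$$
B=2b+5,\qquad i=1,2,3,\qquad0\le j<\lceil d/3\rceil,\qquad L>B^{\lceil d/3\rceil}.
$$

These vectors obey no nonzero integer relation whose coefficients have absolute sum at most $2b+4$. Connected sets of $b$ cells therefore lift to $\mathbb Z^d$. The moments of $X$ up to order $2b$ equal those on $\mathbb Z^d$, so the density of states again tends to a Gaussian. The bounds on the growth of balls also persist. For even $k$ the whole theorem thus holds for a translation invariant model in three dimensions, with $N=L^3$ and a finite, though very long, interaction range.

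## VI. Conclusion

We have proved that the lattice Brazovskii action supports a self-generated quantum glass at large finite coordination. The mixed state and the nonzero effective temperature, obtained in Ref. [3] from approximate equations, follow here from the Hamiltonian. We also obtain a lifetime, which mean field theory cannot supply. For even $k\ge8$ near the band center it grows doubly exponentially in $d^{1/3}$, while the entropy density stays bounded away from zero.

The result has clear limits. The required $d$ is very large, and $u$ and $1/c$ must grow as powers of $d$. For $k=1$ our states are dilute defects of a stripe crystal, and their entropy bound decreases with $d$. We have not shown which cooling protocols reach the states. The discontinuous and reentrant melting reported in Ref. [3], and the glass in the three dimensional continuum, are not addressed by this proof.

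## Appendix: Energy of small droplets

We prove Eq. (7). Since $L>2b+4$, a connected set of at most $b$ cells lifts to $\mathbb Z^d$ with the same matrix elements of $J$. We therefore work on $\mathbb Z^d$, with $\nu\ge1$ and $|F|\le2^\nu$.

We use the halving argument known from edge counting in the hypercube [21]. Cut a finite set $Y$ into two nonempty parts by a hyperplane normal to a coordinate axis. Give every point of the smaller part the unit vector along that axis which points toward the other part. Repeat in both parts until only single points remain.

Each point $x$ receives a set $C_x$ of at most $\log_2|Y|$ vectors, because its part at least halves whenever it receives one. Considering the cut that first separates a given group of points yields three facts.

1. Every nearest neighbor pair in $Y$ has the form $\{x,x+e\}$ with $e\in C_x$. So $Y$ spans at most $|Y|\log_2|Y|$ edges.
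2. Every unit square in $Y$ is spanned at one of its corners $x$ by two vectors of $C_x$. The first cut selects an edge of the square, and a later cut selects an endpoint of that edge. So $Y$ contains at most $\frac12|Y|(\log_2|Y|)^2$ squares.
3. Every pair at distance two has a common neighbor $x+e$, where $x$ is a member of the pair and $e\in C_x$.

Apply the construction to $F$, and let $Z=\{x+e:x\in F,\ e\in C_x\}$. For distinct $x,y\in F$, let $N_{xy}$ count their common neighbors, and let $N^Z_{xy}$ count those in $Z$.

A pair at distance two is either collinear, with $N_{xy}=1$, or the diagonal of a square, with $N_{xy}=2$. By fact 3, $N^Z_{xy}\ge1$ in both cases. Therefore

$$
N_{xy}=2N^Z_{xy}-\mathbf 1[\text{collinear}]-2\cdot\mathbf 1[N^Z_{xy}=2].
$$

Insert this in

$$
\|Aw\|^2=2d\|w\|^2+\sum_{x\ne y}N_{xy}w_xw_y .
$$

The first contribution is a sum of squares, apart from a diagonal term:

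$$
\sum_{x\ne y}N^Z_{xy}w_xw_y=\sum_{z\in Z}(Aw)_z^2-\sum_{z\in Z}\sum_{x\sim z}w_x^2 .
$$

The set $Y=F\cup Z$ has $|Y|\le2\nu|F|$ and $\log_2|Y|\le2\nu$. By facts 1 and 2, applied to $Y$, it spans at most $4\nu^2|F|$ edges and $4\nu^3|F|$ squares. The three negative contributions are bounded as follows.

- The diagonal term, with its factor 2, is at most $4k^2$ times the number of edges.
- By fact 3 there are at most $2\nu|F|$ ordered collinear pairs.
- Ordered pairs with $N^Z_{xy}=2$ are diagonals of squares in $Y$, at most four per square.

Hence

$$
\|Aw\|^2\ge2d\|w\|^2-k^2|F|\,(16\nu^2+2\nu+32\nu^3)\ge2d\|w\|^2-50k^2\nu^3|F| .
$$

Fact 1 for $F$ also gives $|\langle w,Aw\rangle|\le2k^2\nu|F|$. With $|\lambda|\le\frac12$,

$$
\langle w,Jw\rangle\ge\|w\|^2-k^2|F|\Big(\frac{25\nu^3}{d}+\frac{2\nu}{\sqrt{2d}}\Big).
$$

The first correction equals $\eta|F|/2$ by the choice of $\nu$. The second is $O(d^{-1/6})|F|$. Since $|F|\le\|w\|^2$, Eq. (7) follows for large $d$.
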